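\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hg}{\operatorname{Hg}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\bu}{\bullet}
\newcommand{\ov}{\overline}

\title[A Lefschetz (1,1)-Theorem]
{A Lefschetz (1,1)-Theorem for arbitrary complex varieties, and its analogues}
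\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a separated scheme of finite type over $\C$. We write $H^i(X,\Z)$ for the cohomology of the analytic space $X_{an}$, and $NS(X)$ for the image of $c_1:\Pic(X)\to H^2(X,\Z)$. By [D], the group $H^2(X,\Z)$ has a mixed Hodge structure. An integral class is said to lie in $F^1$ if its image in $H^2(X,\C)$ does. A class is {\em Zariski locally trivial} if it vanishes on the members of a Zariski open cover, and {\em \'etale locally trivial} if it vanishes on $V$ for some \'etale surjection $V\to X$.

For smooth projective $X$, the theorem of Lefschetz identifies $NS(X)$ with the integral classes in $F^1$. Barbieri-Viale and Srinivas [BS1] showed that this fails for singular $X$, and proposed adding the condition of Zariski local triviality. Biswas and Srinivas [BiS] proved
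\begin{equation}\label{formula}
NS(X)=\{\alpha\in H^2(X,\Z)\mid \alpha\mbox{ is Zariski locally trivial and lies in }F^1\}
\end{equation}
for normal projective $X$, and gave a non-normal counterexample. Barbieri-Viale, Rosenschon and Srinivas [BRS] extended (\ref{formula}) to proper seminormal varieties. Arapura [A] described all the integral classes in $F^1$ on a projective variety by motivic cohomology.

Our Main Theorem removes properness, weakens the local condition, and determines the right side of (\ref{formula}) whatever the singularities of $X$. Let $X^{\sn}$ be the seminormalization of $X_{red}$. The map $X^{\sn}\to X$ is a universal homeomorphism, and we use it to identify cohomology groups.

\begin{thm}\label{main}
Let $X$ be any separated scheme of finite type over $\C$. For $\alpha\in H^2(X,\Z)$ the following are equivalent.
\begin{itemize}
\item[(a)] $\alpha\in NS(X^{\sn})$.
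\item[(b)] $\alpha$ lies in $F^1$ and is Zariski locally trivial.
\item[(c)] $\alpha$ lies in $F^1$ and is \'etale locally trivial.
\end{itemize}
In particular, {\rm(\ref{formula})} holds for every seminormal $X$, proper or not.
\end{thm}

Two further problems were raised in [BiS]. The first is to find the analogue of the Tate conjecture over a number field. Over a finite field, Shuddhodan and Srinivas [SS] recently obtained such an analogue for proper reduced schemes. We treat all finitely generated fields, again without properness. Let $k$ be the algebraic closure of a finitely generated field $k_0$. A $k$-scheme of finite type has a model over a finite extension of $k_0$, and a {\em Tate class} is an $\ell$-adic class fixed by an open subgroup of $\operatorname{Aut}(k/k_0)$.

\begin{thm}\label{tate}
Let $X$ be any separated scheme of finite type over $k$, and let $\ell\neq\operatorname{char}k$ be a prime. For $t\in H^2_{et}(X,\Z_\ell(1))$ the following are equivalent.
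\begin{itemize}
\item[(a)] $t$ is a $\Z_\ell$-linear combination of classes of line bundles on $X^{\sn}$.
\item[(b)] $t$ is a Zariski locally trivial Tate class.
\item[(c)] $t$ is an \'etale locally trivial Tate class.
\end{itemize}
In positive characteristic, $X^{\sn}$ may be replaced by $X$ in {\rm(a)}.
\end{thm}

No case of the Tate conjecture is assumed here.

The second problem concerns higher codimension. Let $X$ be a normal projective complex variety, $a:X_{an}\to X$ the natural map, and
\[L^pH^{m}(X,\Q)={\rm image}\,\bigl(H^m(X,\tau_{\le m-p}Ra_*\Q)\to H^m(X,\Q)\bigr)\]
the Leray filtration. Put $\Hg^p(X)=L^pH^{2p}(X,\Q)\cap F^p$. Let $\Ch^p(X)$ be the part of degree $2p$ of the $\Q$-algebra generated by Chern classes of algebraic vector bundles. Equivalently, it is the image of $c_p$, or of $ch_p$, on $K_0(X)\otimes\Q$. Biswas and Srinivas asked whether $\Ch^p(X)=\Hg^p(X)$. They observed that this follows from work of Collino [Co] if $X$ has only one singular point, and they singled out the case of 1-cycles. We answer the question in every dimension and codimension.

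\begin{thm}\label{higher}
Let $1\le p\le n$. The equality $\Ch^p(X)=\Hg^p(X)$ holds for all normal projective varieties $X$ of dimension $n$ if and only if $p=1$ or $p=n$. Moreover:
\begin{itemize}
\item[(i)] for $2\le p\le n-2$ there is a counterexample defined over $\Q$, whose singularities are locally the product of an ordinary surface double point and a smooth variety;
\item[(ii)] for $(p,n)=(2,4)$ there is a counterexample which is smooth outside two points.
\end{itemize}
\end{thm}

Neither kind of singularity can give a counterexample with $p=n-1$; see Proposition~\ref{curves}. Our counterexamples for $p=n-1$ use transcendental points, and we do not know if there is one over $\ov\Q$. Hodge classes which are not Chern classes were already known ([J1, Appendix A], [BS1], [ACK]). The issue in Theorem~\ref{higher} is to find them in $L^p$, on a normal variety.

The proof of Theorem~\ref{main} has two steps. As in [BRS] and [A], we first realize $\alpha$ by a line bundle on a smooth hypercovering; for non-proper $X$ we use an exponential sequence with poles at infinity. We then show that this bundle descends. Where its Chern class vanishes it is analytically a flat bundle, and flat bundles descend for topological reasons. This observation replaces the analysis of 1-motives in [BiS] and [BRS]. Theorem~\ref{tate} is proved in Section~5, and Theorem~\ref{higher} in Section~6.

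\section{Some preliminaries}

\subsection{Hypercoverings}\label{hyper}

Let $X$ be separated of finite type over a perfect field. By [D, 6.2.8], together with [dJ] in positive characteristic, there is a proper hypercovering $\pi:X_\bu\to X$ with smooth terms which has a {\em compactification} $j:X_\bu\to\ov X_\bu$. By this we mean that each $\ov X_n$ is smooth and projective, and that $D_n=\ov X_n-X_n$ is a divisor with simple normal crossings. The map $\pi^*$ is an isomorphism on singular cohomology (over $\C$) and on \'etale cohomology with finite coefficients.

We only use the face maps $d_i$ of simplicial objects, and write $\partial=\sum(-1)^id_i^*$. If the degeneracies are ignored, then every simplicial scheme $V_\bu$ over $\C$ with smooth quasi-projective terms has a compactification. Indeed, one chooses $\ov V_n$ inductively, by resolving the closure of the graph of the face maps. The simplicial identities among face maps persist by density.

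A line bundle $\cL$ on $X_\bu$ is a line bundle $\cL_0$ on $X_0$ with an isomorphism $d_0^*\cL_0\cong d_1^*\cL_0$ on $X_1$ satisfying the cocycle condition on $X_2$. These are classified by $\Pic(X_\bu)=H^1(X_\bu,\G_m)$. The sheaf
\[\pi_*\cL=\ker(\pi_{0*}\cL_0\to\pi_{1*}\cL_1)\]
is coherent. Its formation commutes with flat base change, and with analytification by GAGA for proper morphisms. We say that $\cL$ {\em descends} if $\pi_*\cL$ is invertible and $\pi^*\pi_*\cL\to\cL$ is an isomorphism. This can be checked after a faithfully flat base change, or after analytification.

The next lemma is in [BRS] for proper $X$.

\begin{lemma}\label{sn}
If $X$ is seminormal of characteristic zero, then $\pi_*\cO_{X_\bu}=\cO_X$.
\end{lemma}
\begin{proof}
The scheme $X^+=\Spec\pi_*\cO_{X_\bu}$ is reduced and finite over $X$. The map $X_0\to X^+$ is proper and dominant, hence surjective, and it equalizes $d_0$ and $d_1$. Since $X_1\to X_0\times_XX_0$ is surjective, $X^+\to X$ is bijective on geometric points. In characteristic zero it therefore induces isomorphisms on residue fields. By seminormality it is an isomorphism.
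\end{proof}

\subsection{A lemma on Tate modules}

Let $k_0$, $k$, $\ell$ be as in Theorem~\ref{tate}, and $\Gamma=\operatorname{Aut}(k/k_0)$. We shall freely replace $k_0$ by a finite extension. For an abelian group $M$, put $T_\ell M=\operatorname{Hom}(\Q_\ell/\Z_\ell,M)$; this is torsion free. Call a $\Gamma$-module $M$ {\em negligible} if no non-zero element of $T_\ell M$ is fixed by an open subgroup. Since $T_\ell$ is left exact, submodules and extensions of negligible modules are negligible. So are finitely generated groups.

The following Kummer-theoretic argument is familiar from the Tate conjecture for 1-motives; compare [J2].

\begin{lemma}\label{kummer}
Let $G$ be an abelian variety or a torus over $k_0$, and let $\Lambda\subset G(k)$ be a finitely generated subgroup. Then $G(k)/\Lambda$ is negligible.
\end{lemma}
\begin{proof}
We may assume that $\Lambda\subset G(k_0)$, that $G$ is split if it is a torus, and that the given element $x\in T_\ell(G(k)/\Lambda)$ is fixed by $\Gamma$. Represent $x$ by points $x_n\in G(k)$ with $\ell^nx_n\in\Lambda$. For $\sigma\in\Gamma$, the point $\sigma x_n-x_n$ lies in $\Lambda$ and is killed by $\ell^n$. Hence it is killed by the order $e$ of the torsion subgroup of $\Lambda$. Multiplication by $\ell^n$ is \'etale, so $x_n$ is separable over $k_0$. Thus $ex_n$ belongs to
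\[\Lambda'=\{y\in G(k_0)\mid \ell^my\in\Lambda\mbox{ for some }m\}.\]

The group $\Lambda'$ is finitely generated. For an abelian variety this follows from the Mordell--Weil--Lang--N\'eron theorem. For a split torus, choose a normal finitely generated ring $R$ with fraction field $k_0$ such that $\Lambda\subset G(R)$. Then $\Lambda'\subset G(R)$ by normality, and $R^*$ is finitely generated. (See [La] for both finiteness theorems.) So $\Lambda'/\Lambda$ is finite, $x$ is torsion, and $x=0$.
\end{proof}

\section{An exponential sequence with poles}

In this section $X_\bu$ is a smooth simplicial scheme over $\C$ with a compactification $j:X_\bu\to\ov X_\bu$, and all sheaves are analytic. Let $\cM\subset j_*\cO^*_{X_\bu}$ be the subsheaf of units which are meromorphic along $D_\bu$. Consider the complex
\[\cK=\bigl[\cO_{\ov X_\bu}\longrightarrow\cM\bigr],\qquad f\mapsto\exp(2\pi i f),\]
in degrees $0$ and $1$. Complexes of this kind are standard in the theory of 1-motives; compare [D, \S10] and [BS2].

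Recall that $H^m(X_\bu,\C)=H^m(\ov X_\bu,\Omega^*(\log D_\bu))$. Projection onto $\Omega^0$ gives a map
\begin{equation}\label{rho}
\rho:H^m(X_\bu,\C)\to H^m(\ov X_\bu,\cO),
\end{equation}
whose kernel is $F^1$ by definition. It is {\em surjective}, because the Hodge spectral sequence degenerates [D, 8.1.9, 8.1.15]. The cited results concern complexes, and make no use of degeneracy maps.

\begin{lemma}\label{exp}
There are exact sequences
\begin{gather*}
0\to H^2(\ov X_\bu,\cK)\to H^2(X_\bu,\Z)\to H^0(\ov X_0,R^2j_*\Z),\\
H^1(\ov X_\bu,\cO)\stackrel{e}{\to}H^1(\ov X_\bu,\cM)\stackrel{c}{\to}H^2(\ov X_\bu,\cK)\to H^2(\ov X_\bu,\cO),
\end{gather*}
in which the last map is induced by $\rho$. The same holds with $X_\bu$ replaced by $X_0$, compatibly with restriction.
\end{lemma}
\begin{proof}
On $X_\bu$ the complex $\cK$ is the exponential resolution of $\Z$. Adjunction gives $\cK\to Rj_*\Z$, which is an isomorphism on $\cH^0$. At a point lying on $r$ branches of $D_n$, the stalk of $\cH^1(\cK)$ is $\Z^r$, by taking orders along the branches. It maps isomorphically to the stalk of $R^1j_*\Z$, by taking winding numbers. Hence $\cK\cong\tau_{\le1}Rj_*\Z$. This gives the first sequence, since $H^0(\ov X_\bu,R^2j_*\Z)\subset H^0(\ov X_0,R^2j_*\Z)$.

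The second sequence comes from the triangle $\cM[-1]\to\cK\to\cO$. The maps ${\rm id}$ and $(2\pi i)^{-1}d\log$ define a morphism $\cK\to\Omega^*(\log D_\bu)$, which on $X_\bu$ represents the inclusion $\Z\subset\C$. It commutes with the projections to $\cO$, and this identifies the last map.
\end{proof}

Let $\cL$ be an algebraic line bundle on $X_\bu$. Its nowhere vanishing sections which are meromorphic along $D_\bu$ form an $\cM$-torsor. We obtain a homomorphism
\[m:\Pic(X_\bu)\to H^1(\ov X_\bu,\cM).\]
Restriction to $X_\bu$ shows that $c(m(\cL))=c_1(\cL)$ in $H^2(X_\bu,\Z)$, with a suitable sign convention. In particular, $c_1(\cL)$ lies in $F^1$.

\section{Proof of the Main Theorem}

\subsection{Construction of a simplicial line bundle}

\begin{prop}\label{construct}
Let $X_\bu$ be as in Section 3. Suppose that $\alpha\in H^2(X_\bu,\Z)$ lies in $F^1$, and that its restriction $\alpha_0$ to $X_0$ lies in $NS(X_0)$. Then $\alpha=c_1(\cL)$ for an algebraic line bundle $\cL$ on $X_\bu$.
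\end{prop}
\begin{proof}
Write $\alpha_0=c_1(\cN)$. The bundle $\cN$ extends to $\ov X_0$, so $\alpha_0$ vanishes in $H^0(\ov X_0,R^2j_*\Z)$. By Lemma~\ref{exp}, $\alpha$ lies in $H^2(\ov X_\bu,\cK)$, and $\alpha=c(\mu)$ for an $\cM$-torsor $\mu$.

Let $\mu_0$ be the restriction of $\mu$ to $\ov X_0$. By Lemma~\ref{exp} for $X_0$, the class $\mu_0-m(\cN)$ is in the image of $e$. Now $e$ factors through $H^1(\ov X_0,\cO^*)$. Hence $\mu_0$ is induced by a holomorphic line bundle $\ov\cL_0$ on $\ov X_0$, which is algebraic by GAGA.

The gluing isomorphism of $\mu$ on $\ov X_1$ is a meromorphic section of $d_0^*\ov\cL_0^{\,-1}\otimes d_1^*\ov\cL_0$ without zeros or poles on $X_1$. By GAGA it is a rational section, and it satisfies the cocycle condition. So it defines an algebraic line bundle $\cL$ on $X_\bu$ with $m(\cL)=\mu$.
\end{proof}

\subsection{Descent of the line bundle}

\begin{prop}\label{descent}
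Let $\pi:X_\bu\to X$ be a hypercovering over $\C$ as in \S\ref{hyper}, with $\pi_*\cO_{X_\bu}=\cO_X$. Let $\cL\in\Pic(X_\bu)$. If $c_1(\cL)\in H^2(X,\Z)$ is \'etale locally trivial, then $\cL$ descends.
\end{prop}
\begin{proof}
Choose an \'etale surjection $V\to X$, with $V$ affine, on which $c_1(\cL)$ vanishes. Then $V_\bu=X_\bu\times_XV$ is a proper hypercovering of $V$ with smooth quasi-projective terms, and $\pi_*\cO_{V_\bu}=\cO_V$. It suffices to show that $\cL'=\cL|_{V_\bu}$ descends.

Choose a compactification $\ov V_\bu$. Since $c_1(\cL')=0$, Lemma~\ref{exp} gives $m(\cL')=e(\eta)$ for some $\eta\in H^1(\ov V_\bu,\cO)$. By the surjectivity of (\ref{rho}), we have $\eta=\rho(\gamma)$ with
\[\gamma\in H^1(V_\bu,\C)=H^1(V,\C).\]
Let $\cN$ be the holomorphic line bundle on $V_{an}$ attached to the local system $\exp(2\pi i\gamma)\in H^1(V,\C^*)$. The restriction of $\eta$ to $H^1((V_\bu)_{an},\cO)$ is the image of $\gamma$ under $\C\subset\cO$. So restricting the equality $m(\cL')=e(\eta)$ to $(V_\bu)_{an}$ gives $\cL'_{an}\cong\pi^*\cN$. Therefore
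\[(\pi_*\cL')_{an}\cong\cN\otimes(\pi_*\cO_{V_\bu})_{an}=\cN,\]
and $\pi^*\pi_*\cL'\to\cL'$ is analytically an isomorphism. Thus $\cL'$ descends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A line bundle on $X^{\sn}$ is Zariski locally trivial, and its class lies in $F^1$ by Section~3. So (a) implies (b), and clearly (b) implies (c).

Assume (c). We may replace $X$ by $X^{\sn}$. Choose $\pi:X_\bu\to X$ as in \S\ref{hyper}. The restriction $\alpha_0$ of $\alpha$ to $X_0$ vanishes on an \'etale cover of $X_0$, and this cover is finite over a dense open set $W$. By the transfer, $\alpha_0|_W$ is torsion. It is therefore the Bockstein of a class in $H^1(W,\Z/N)$ for some $N$. By the Riemann existence theorem, it is the Chern class of an algebraic line bundle. After shrinking $W$ we thus have $\alpha_0|_W=0$.

Since $X_0$ is smooth, $H^2_{X_0-W}(X_0,\Z)$ is generated by classes of divisors, so $\alpha_0\in NS(X_0)$. Proposition~\ref{construct} gives $\alpha=c_1(\cL)$ with $\cL\in\Pic(X_\bu)$. By Lemma~\ref{sn} and Proposition~\ref{descent}, $\cL$ descends. Hence $\alpha=c_1(\pi_*\cL)\in NS(X)$.
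\end{proof}

\section{The $\ell$-adic analogue}

Let $X$ be as in Theorem~\ref{tate}. After enlarging $k_0$, choose $X_\bu$ and $\ov X_\bu$ over the perfect closure of $k_0$, and extend scalars to $k$. Then $\Gamma$ acts on all the groups below. Unless stated otherwise, cohomology in this section is \'etale.

\subsection{Construction of simplicial line bundles}

\begin{lemma}\label{brauer}
The $\Gamma$-module $B=\ker\bigl(H^2(X_\bu,\G_m)\to H^2(X_0,\G_m)\bigr)$ is negligible.
\end{lemma}
\begin{proof}
Consider the spectral sequence $E_1^{r,s}=H^s(X_r,\G_m)\Rightarrow H^{r+s}(X_\bu,\G_m)$. It exhibits $B$ as an extension of a submodule of $Q_1$ by a submodule of $Q_2$, where
\[Q_1=\frac{\Pic(X_1)}{\partial\Pic(X_0)},\qquad
Q_2=\frac{\cO^*(X_2)/\partial\cO^*(X_1)}{d_2(E_2^{0,1})}.\]
Here $d_2$ is the differential of the spectral sequence. We show that $Q_1$ and $Q_2$ are negligible, using the following facts.
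\begin{itemize}
\item The map $\Pic(\ov X_n)\to\Pic(X_n)$ is surjective, with finitely generated kernel.
\item Modulo the $k$-points of the Picard variety $P_n$ of $\ov X_n$, the group $\Pic(\ov X_n)$ is finitely generated.
\item Modulo the $k$-points of the torus $G_n=\G_m^{\pi_0(X_n)}$, the group $\cO^*(X_n)$ is finitely generated.
\end{itemize}

The image of $P_1(k)$ in $Q_1$ has finitely generated cokernel. It has the form $G(k)/\Lambda$, with $G=P_1/\partial P_0$ and $\Lambda$ finitely generated. So $Q_1$ is negligible by Lemma~\ref{kummer}. The same argument, with the torus $G_2/\partial G_1$, applies to $Q_2$ once we know that $d_2(E_2^{0,1})$ is finitely generated.

Let $A$ be the reduced identity component of $\ker(\partial:P_0\to P_1)$. By the facts above, $E_2^{0,1}=\ker(\Pic(X_0)\to\Pic(X_1))$ is finitely generated modulo the image of $A(k)$. We claim that $d_2$ kills this image. Recall that, up to sign, $d_2(\cN)$ is the class of the unit $\partial\theta$, where $\theta$ is any trivialization of $\partial\cN$.

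Let $\mathcal P$ be a Poincar\'e bundle on $\ov X_0\times A$. By the seesaw theorem, $\partial\mathcal P$ is pulled back from $A$ on each component of $\ov X_1\times A$. It thus has a trivialization $\theta$ on $\ov X_1\times U$, for $U$ running through an open cover of $A$. The unit $\partial\theta$ on $\ov X_2\times U$ is a morphism $U\to G_2$. Changing $\theta$ multiplies it by an element of $\partial(G_1(U))$. So these morphisms glue to a morphism $A\to G_2/\partial G_1$ which computes $d_2$ on $A(k)$. As $A$ is complete and the target is affine, this morphism is constant. Its value at the origin is $1$, which proves the claim.
\end{proof}

\begin{prop}\label{ladic}
An \'etale locally trivial Tate class $t\in H^2(X,\Z_\ell(1))$ is a $\Z_\ell$-linear combination of Chern classes of line bundles on $X_\bu$.
\end{prop}
\begin{proof}
The Kummer sequences
\[0\to\Pic(X_\bu)/\ell^n\to H^2(X,\mu_{\ell^n})\to H^2(X_\bu,\G_m)[\ell^n]\to0\]
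attach to $t$ an element $b\in T_\ell H^2(X_\bu,\G_m)$ fixed by an open subgroup of $\Gamma$. By the transfer, $t$ becomes torsion on a dense open set $W\subset X_0$. So $b$ vanishes in the torsion free group $T_\ell H^2(W,\G_m)$. Since $X_0$ is smooth, $H^2(X_0,\G_m)\to H^2(W,\G_m)$ is injective. Hence $b\in T_\ell B$, and $b=0$ by Lemma~\ref{brauer}.

It follows that $t$ is in the closure of $c_1(\Pic(X_\bu))$. This closure is the $\Z_\ell$-span, because $H^2(X,\Z_\ell(1))$ is a finitely generated $\Z_\ell$-module.
\end{proof}

\subsection{Descent}

\begin{proof}[Proof of Theorem~\ref{tate}]
A line bundle is Zariski locally trivial and is defined over a finite extension of $k_0$. So (a) implies (b), which implies (c). Assume (c).

Suppose first that $\operatorname{char}k=0$. Replace $X$ by $X^{\sn}$, and embed $k$ in $\C$. Let $N$ be the image of $\Pic(X_\bu)$ in the singular cohomology group $H^2(X_\C,\Z(1))$. By Proposition~\ref{ladic} and the comparison theorem, $t\in N\otimes\Z_\ell$. Let $V\to X$ be an \'etale surjection of finite type on which $t$ vanishes, and put
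\[N'=\ker\bigl(N\to H^2(V_\C,\Z(1))\bigr).\]
Since $\Z_\ell$ is flat over $\Z$, we have $t\in N'\otimes\Z_\ell$. If $\cL\in\Pic(X_\bu)$ has its class in $N'$, then $\cL_\C$ descends by Lemma~\ref{sn} and Proposition~\ref{descent}. Hence $\cL$ descends, and (a) follows.

Now suppose that $\operatorname{char}k=p>0$. As in [SS], we use the theorem of Bhatt and Scholze [BhS, Theorem 4.1] that vector bundles on perfect schemes form a stack for the $v$-topology, in which proper surjections are coverings. Given $\cL\in\Pic(X_\bu)$, its pullback to the perfection of $X_\bu$ therefore comes from a line bundle $\cN$ on the perfection of $X$. Some power $\cN^{p^r}$ comes from $X$. Perfection does not change \'etale cohomology, so $p^rc_1(\cL)$ is the class of a line bundle on $X$. Since $p$ is a unit in $\Z_\ell$, Proposition~\ref{ladic} shows that $t$ is a $\Z_\ell$-linear combination of such classes.
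\end{proof}

\begin{rmk}
If $k_0$ is finite, then the groups $\Lambda$ in the proof of Lemma~\ref{brauer} are finite, so $T_\ell B\otimes\Q_\ell$ has only the weights $-1$ and $-2$. In Theorem~\ref{tate} one may then replace ``Tate class'' by ``class of weight zero''. For proper reduced $X$, this recovers the description of the span of the divisor classes in [SS].
\end{rmk}

\section{Examples in higher codimension}

We return to normal projective varieties over $\C$. The Leray filtration is preserved by pullbacks. It is multiplicative, since products map $\tau_{\le r}\otimes\tau_{\le s}$ to $\tau_{\le r+s}$. For smooth $Y$, Bloch and Ogus [BO] proved that $H^i(Y,R^sa_*\Q)=0$ for $i>s$, and that
\begin{equation}\label{bo}
H^{2p}(Y,\tau_{\le p}Ra_*\Q)=H^p(Y,R^pa_*\Q)=CH^p(Y)_\Q/(\mbox{algebraic equivalence}),
\end{equation}
compatibly with cycle classes and with restriction to open sets.

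A vector bundle on $X$ becomes globally generated after an ample twist. So every element of $\Ch^p(X)$ is pulled back by a morphism from $X$ to a product of Grassmannians. In particular $\Ch^p(X)\subset\Hg^p(X)$.

\subsection{Classes in the Leray filtration}

\begin{lemma}\label{glue}
Let $\pi:Y\to X$ be a resolution which is an isomorphism outside two disjoint closed subsets $\Sigma_0,\Sigma_\infty$ of $X$. Let $z$ be a cycle of codimension $p$ on $Y$. Suppose that, for each $i\in\{0,\infty\}$, the cycle $z$ is algebraically equivalent to a cycle disjoint from $\pi^{-1}(\Sigma_i)$. Then $[z]=\pi^*\alpha$ for some $\alpha\in L^pH^{2p}(X,\Q)$.
\end{lemma}
\begin{proof}
Put $K_X=\tau_{\le p}Ra_*\Q_X$, and define $K_Y$ similarly. As $\pi^{-1}K_X$ lies in degrees $\le p$, pullback induces a map $K_X\to R\pi_*K_Y$. Its cone $Q$ is acyclic outside $\Sigma_0\sqcup\Sigma_\infty$. So we have an exact sequence
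\[H^{2p}(X,K_X)\to H^{2p}(Y,K_Y)\to H^{2p}(\Sigma_0,Q|_{\Sigma_0})\oplus H^{2p}(\Sigma_\infty,Q|_{\Sigma_\infty}).\]
By (\ref{bo}) and the properness of $\pi$, the class of $z$ in the middle group vanishes over a Zariski neighbourhood of $\Sigma_i$, for each $i$. Both components of its image are therefore zero, and it lifts to $H^{2p}(X,K_X)$.
\end{proof}

\subsection{Double cones}

As in Bloch's non-normal example [J1, Appendix A], the obstruction in the next two examples comes from Mumford's theorem on 0-cycles. We start from the following data.
\begin{itemize}
\item A surjection $g:B\to T$ with connected fibres of positive dimension. Here $B$ is smooth and projective, $H^1(B,\Q)=H^3(B,\Q)=0$, and $T$ is a point or $\P^1$.
\item A $g$-very ample divisor class $A$ on $B$.
\item A smooth, possibly disconnected, divisor $\iota:C\hookrightarrow B$ with $H^1(C,\Q)=0$, such that $C-2A$ is linearly equivalent to a pullback from $T$.
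\item A divisor $w$ on $C$ such that $\iota_*w$ is algebraically equivalent to zero on $B$, but is non-zero in $CH^2(B)_\Q$.
\end{itemize}

\begin{prop}\label{cone}
Given these data, there is a normal projective variety $X$ of dimension $\dim B+1$, smooth outside two disjoint copies of $T$, such that $\Ch^2(X)\neq\Hg^2(X)$.
\end{prop}
\begin{proof}
The bundle $\P(\cO\oplus\cO(A))$ over $B$ has disjoint sections $E_0,E_\infty$ such that $E_\infty-E_0$ is linearly equivalent to the pullback of $A$. Blow up the copy of $C$ in $E_\infty$, to obtain $f:Y\to B$. We keep the names $E_0,E_\infty$ for the strict transforms, and identify both with $B$. We have $f^*C=D_0+D_\infty$, where $D_\infty$ is the exceptional divisor. Each $D_i$ is a $\P^1$-bundle over $C$ which meets $E_i$ transversally along $C$ and misses the other section.

{\em Construction of $X$.} From $E_\infty+D_\infty\sim E_0+f^*A$ we find, modulo pullbacks from $T$,
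\[H:=E_0+E_\infty+f^*A\ \sim\ 2E_\infty+D_\infty\ \sim\ 2E_0+D_0.\]
The first expression shows that $H$ has no base points over $T$ outside $E_0\cup E_\infty$. The second divisor misses $E_0$, and the third misses $E_\infty$. So $H$ is base point free over $T$, and it is trivial on the fibres of $E_i\to T$.

Any other irreducible curve in a fibre of $Y\to T$ has positive degree with respect to $H$. Indeed, either $f^*A$ is positive on it, or it is a component of a fibre of $f$ and so meets $E_0+E_\infty$. Let $\pi:Y\to X$ be the Stein factorization of the morphism defined by $H$ over $T$. Then $X$ is normal and projective. The map $\pi$ is an isomorphism outside the disjoint sets $\Sigma_i=\pi(E_i)$, we have $\pi^{-1}(\Sigma_i)=E_i$, and $E_i\to\Sigma_i$ is identified with $g$.

{\em Construction of the class.} Let $z_i$ be the pullback of $w$ to $D_i$, viewed as a cycle of codimension 2 on $Y$. Then $z_0+z_\infty=f^*\iota_*w$ is algebraically equivalent to zero. Thus $z_\infty$ misses $E_0$, and is algebraically equivalent to $-z_0$, which misses $E_\infty$. Lemma~\ref{glue} gives $\alpha\in L^2H^4(X,\Q)$ with $\pi^*\alpha=[z_\infty]$.

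Since $H^3(E_i,\Q)=H^4(\Sigma_i,\Q)=0$, the Mayer--Vietoris sequence shows that $\pi^*$ is injective on $H^4(X,\Q)$. Morphisms of mixed Hodge structures are strict, so $\alpha\in F^2$. Hence $\alpha\in\Hg^2(X)$.

{\em The obstruction.} Define
\[\delta:CH^2(Y)_\Q\to CH^2(B)_\Q,\qquad \delta(\xi)=\xi|_{E_\infty}-\xi|_{E_0}.\]
Then $\delta(z_\infty)=\iota_*w\ne0$. The projective bundle and blow-up formulas give
\[CH^2(Y)\cong CH^2(B)\oplus CH^1(B)\oplus CH^1(C),\]
where the first summand is embedded by $f^*$, and there is a compatible decomposition of $H^4(Y,\Q)$. As $H^1(B,\Q)=H^1(C,\Q)=0$, the last two summands inject rationally into cohomology. So every homologically trivial element of $CH^2(Y)_\Q$ lies in $f^*CH^2(B)_\Q$, and is killed by $\delta$. Thus $\delta(\xi)$ depends only on the cohomology class of $\xi$.

Suppose that $\alpha$ is a polynomial in Chern classes of bundles on $X$. Apply the same polynomial to the pullbacks of these bundles, in the Chow ring of $Y$. We get $\xi\in CH^2(Y)_\Q$ with $[\xi]=[z_\infty]$. Its restriction to each $E_i$ comes from $CH^2(T)_\Q=0$. Hence $\delta(z_\infty)=\delta(\xi)=0$, a contradiction.
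\end{proof}

Let $S\subset\P^3_\C$ be a smooth quartic surface, with hyperplane class $h$. Since $p_g(S)>0$, the group of 0-cycles of degree zero modulo rational equivalence is non-zero [M]. Since $q(S)=0$, it is torsion free [R]. So we may fix points $s_1,s_2\in S$ with $s_1-s_2\ne0$ in $CH^2(S)_\Q$.

\begin{ex}[A threefold]\label{three}
For large $r$, choose a pencil in $|2rh|$ whose base scheme is finite and reduced and contains $s_1,s_2$. Let $B\subset S\times\P^1$ be the blow-up of the base points, $g:B\to\P^1$ the projection, and $A$ the pullback of $rh$. Let $C$ be the exceptional divisor. It is a disjoint union of rational curves, and $2A-C$ is the class of a fibre of $g$.

Take $w=b_1-b_2$, where $b_i\in C$ lies over $s_i$. Then $\iota_*w$ is a 0-cycle of degree zero which pushes forward to $s_1-s_2$. Proposition~\ref{cone} gives a normal projective threefold with $\Ch^2\neq\Hg^2$.
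\end{ex}

\begin{ex}[Two singular points]\label{two}
Let $B=S\times\P^1$, let $T$ be a point, and put $\Gamma_i=\{s_i\}\times\P^1$. For sufficiently ample $A$, a general $C\in|2A|$ containing $\Gamma_1\cup\Gamma_2$ is smooth. Away from the two curves this is Bertini's theorem. Along them it holds because a general section of a globally generated bundle of rank 2 on a curve has no zeros. By the Lefschetz hyperplane theorem, $H^1(C,\Q)=0$.

Take $w=\Gamma_1-\Gamma_2$. Then $\iota_*w$ is algebraically equivalent to zero, and restricts to $s_1-s_2$ on $S\times\{0\}$. Proposition~\ref{cone} gives a normal projective fourfold, smooth outside two points, with $\Ch^2\neq\Hg^2$.
\end{ex}

\subsection{An example over $\Q$}

The obstruction here is infinitesimal. The idea of constraining Chern classes through differential forms, and through maps to smooth varieties, appears in [AK] and [ACK].

\begin{ex}\label{quot}
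Let $J$ be an abelian surface over $\Q$, regarded over $\C$. Let $\sigma=(1,-1)$ act on $M=J\times J$, and let
\[q:M\to X=M/\sigma=J\times(J/\pm1)\]
be the quotient map. The Kummer surface $J/\pm1$ has only ordinary double points. We claim that $\Ch^2(X)\neq\Hg^2(X)$.

Let $\Theta$ be an ample divisor on $J$, and let $\beta\in H^2(M,\Q)$ be the class of $s^*\Theta-p_1^*\Theta-p_2^*\Theta$, where $s$ is the addition map. In suitable linear coordinates $u$ and $v$ on the two factors,
\[\beta=\frac i2\sum_{r=1}^2(du_r\wedge d\bar v_r+dv_r\wedge d\bar u_r).\]
So $\sigma^*\beta=-\beta$, and $\beta^2=q^*\alpha$ for a unique $\alpha\in H^4(X,\Q)$. By strictness, $\alpha\in F^2$.

A line bundle on a semi-local scheme is trivial. Therefore $\beta$, viewed in $H^2(X,q_*\Q)$, is Zariski locally trivial on $X$; that is, it comes from $\tau_{\le1}Ra_*q_*\Q$. Its square then comes from $\tau_{\le2}Ra_*q_*\Q$. Applying the projection $q_*\Q\to\Q$ onto the $\sigma$-invariants, we get $\alpha\in L^2$. Thus $\alpha\in\Hg^2(X)$.

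Let $Z=J\times\{0\}$, and let $N\subset T_M|_Z$ be the subbundle tangent to the second factor. Restriction of 2-forms to $N$ defines
\[\lambda:H^2(M,\Omega^2_M)\to H^2(Z,\wedge^2N^\vee).\]
This map extracts the coefficient of $dv_1\wedge dv_2\wedge d\bar u_1\wedge d\bar u_2$, so $\lambda(\beta^2)\ne0$.

Suppose that $\alpha\in\Ch^2(X)$. Then $\alpha=\phi^*y$ for a morphism $\phi$ from $X$ to a product $G$ of Grassmannians and a class $y\in H^4(G,\C)=H^2(G,\Omega_G^2)$. The map $\phi q$ is invariant under $\sigma$, which fixes $Z$ and acts by $-1$ on $N$. So its derivative vanishes on $N$. The sheaf map $(\phi q)^*\Omega^2_G\to\wedge^2N^\vee$ is therefore zero, and $\lambda(\beta^2)=\lambda((\phi q)^*y)=0$. This contradiction proves the claim.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{higher}]
Let $p=1$. Some positive multiple of any class in $\Hg^1(X)$ comes from a Zariski locally trivial integral class, so Theorem~\ref{main} applies. For $p=n$, the line $H^{2n}(X,\Q)$ is spanned by the $n$-th power of an ample class.

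Now let $\alpha\in\Hg^2(X)$ be a class not in $\Ch^2(X)$, and let $\zeta$ be the hyperplane class of $\P^m$. For $0\le i\le m$, multiplicativity gives $\alpha\zeta^i\in\Hg^{2+i}(X\times\P^m)$. The projective bundle formula for $K_0$ gives
\[\Ch^*(X\times\P^m)=\Ch^*(X)\otimes H^*(\P^m,\Q),\]
so $\alpha\zeta^i\notin\Ch^{2+i}(X\times\P^m)$. Starting from Example~\ref{three}, we obtain counterexamples for all $2\le p\le n-1$. Starting from Example~\ref{quot}, we obtain (i). Assertion (ii) is Example~\ref{two}.
\end{proof}

\subsection{The case of 1-cycles}

Finally we show that a counterexample for 1-cycles must have non-rational singularities in codimension 2, as Example~\ref{three} does.

\begin{prop}\label{curves}
Let $X$ be a normal projective variety of dimension $n\ge2$ which has rational singularities outside a closed subset of codimension at least $3$. Then
\[\Ch^{n-1}(X)=\Hg^{n-1}(X)=H^{2n-2}(X,\Q)\cap F^{n-1}.\]
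\end{prop}
\begin{proof}
Let $U$ be the smooth locus of $X$, and let $Z$ be the intersection of $n-2$ general hyperplane sections. Then $Z$ is a normal surface with rational singularities, and $Z\cap U$ is smooth with finite complement in $Z$. Since $X-U$ has codimension at least 2, Poincar\'e duality gives
\begin{gather*}
H^{2n-2}(X,\Q)=H_c^{2n-2}(U,\Q)=H_2(U,\Q)(-n),\\
H^2(Z,\Q)=H_2(Z\cap U,\Q)(-2).
\end{gather*}
By the Lefschetz theorem for smooth quasi-projective varieties [GM, Part II, 1.2], the pair $(U,Z\cap U)$ is 2-connected. We therefore have a surjection of mixed Hodge structures
\[H^2(Z,\Q)(2-n)\to H^{2n-2}(X,\Q).\]

Let $\tilde Z\to Z$ be a resolution. Because the singularities are rational, $H^2(Z,\Q)\subset H^2(\tilde Z,\Q)$ is pure and polarizable, and $H^2(Z,\cO)=H^2(\tilde Z,\cO)$. By semisimplicity, a rational class in $F^{n-1}H^{2n-2}(X,\C)$ lifts to a Hodge class on $Z$. By the exponential sequence, this lift is a rational combination of very ample classes, and hence of classes of smooth complete curves $\Gamma\subset Z\cap U$. For such a curve, $\cO_\Gamma$ has a finite resolution by vector bundles on $X$, and $[\Gamma]=ch_{n-1}(\cO_\Gamma)\in\Ch^{n-1}(X)$.
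\end{proof}

In particular, the question of [BiS] has a positive answer in all codimensions for normal projective threefolds whose singularities are isolated or rational. So the dimension in Examples~\ref{two} and~\ref{quot} is the smallest possible.

\end{document}
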